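\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Uq}{\mathbf{U}_q(\sltwo)}
\newcommand{\SymSp}{\mathbf{SymSp}(\sltwo)}
\newcommand{\Repp}{\sltwo\text{-}\mathbf{fdMod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wcap}{\mathit{cap}}
\newcommand{\wcup}{\mathit{cup}}
\newcommand{\rcap}{\mathsf{cap}}
\newcommand{\rcup}{\mathsf{cup}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\spl}{\mathsf{s}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\tikzset{web/.style={scale=.4,very thick,font=\tiny,
  baseline={([yshift=-.5ex]current bounding box.center)}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
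\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Symmetric webs, the quantum plane and cyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rose and Tubbenhauer that symmetric
$\sltwo$-webs present the braided monoidal category of finite-dimensional
quantum $\sltwo$-modules. The proof takes place in the quantum plane, where the
web relations, isotopy invariance and the crossing formula each come down to
evaluating at one vector. It uses no Howe duality, Jones--Wenzl projectors or
quantum Weyl group, and it does not assume the Rumer--Teller--Weyl theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Temperley--Lieb diagrams and symmetric powers}

By a theorem going back to Rumer, Teller and Weyl~\cite{rtw}, crossingless
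matchings form a basis for the intertwiners between tensor powers of the vector
representation of quantum $\sltwo$. The other simple modules, the symmetric
powers, are visible in this calculus only as images of Jones--Wenzl projectors.
Building on the webs of Kuperberg~\cite{kup} and of Cautis, Kamnitzer and
Morrison~\cite{ckm}, Rose and Tubbenhauer~\cite{rt} gave every symmetric power a
strand of its own. They proved that the resulting \textit{symmetric webs}
describe all finite-dimensional modules, with no need to split idempotents.

Their proof rests on \textit{$q$-symmetric Howe duality}, which is deduced from
classical Howe duality and a flatness theorem of Berenstein and
Zwicknagl~\cite{bz}. The duality is used to construct the functor from webs to
modules and to prove that it is full. Faithfulness is reduced to the
Rumer--Teller--Weyl theorem by deriving the Jones--Wenzl recursion from the web
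relations, and the braiding comes from Lusztig's braid group action.

Symmetric webs were extended to $\mathfrak{gl}_n$ by Tubbenhauer, Vaz and
Wedrich~\cite{tvw}, using super Howe duality, and Latifi and
Tubbenhauer~\cite{lt} reduced the number of generators and relations. The
exposition in Section~11G of~\cite{tub1} also obtains its functor from Howe
duality. Brundan~\cite{br} approaches the upward web relations through $q$-Schur
algebras instead. The purpose of this note is to show that the theorem
of~\cite{rt} needs little more than the Clebsch--Gordan rule.

\subsection{A reminder on symmetric \texorpdfstring{$\sltwo$}{sl2}-webs}

Fix a field $\K$ and an element $q\in\K^{\times}$ which is not a root of unity.
The setting of~\cite{rt} is $\K=\mathbb{C}(q)$. For $a\in\Z$ and
$b\in\Z_{\geq0}$ put
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad [b]!=[1]\cdots[b],\qquad
\qbin{a}{b}=\frac{[a][a-1]\cdots[a-b+1]}{[b]!}.
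\]
Then $[a]$ is invertible for $a\neq0$. The next two definitions are those
of~\cite{rt}, written as formulas.\footnote{Diagrams are read upwards, so $vu$
has $v$ on top of $u$, and $\otimes$ is juxtaposition. Edges labeled $0$ are
erased, and a diagram with a negative label is zero. We omit the formal zero
object of~\cite{rt}, since the additive closure supplies one.}

\begin{definition}(\textbf{Symmetric webs})
A \textit{symmetric web} is a labeled, trivalent, planar graph which is glued
from identity strands $\id_k$ and the pieces
\[
\wcap_k=\begin{tikzpicture}[web]
\draw (0,0) node[below]{$k$} arc(180:0:.8) node[below]{$k$};
\end{tikzpicture},\quad
\wcup_k=\begin{tikzpicture}[web]
\draw (0,0) node[above]{$k$} arc(180:360:.8) node[above]{$k$};
\end{tikzpicture},\quad
m_{k,l}=\begin{tikzpicture}[web]
\draw (-.8,0) node[below]{$k$} -- (0,1) -- (.8,0) node[below]{$l$};
\draw (0,1) -- (0,2) node[above]{$k{+}l$};
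\end{tikzpicture},\quad
s_{k,l}=\begin{tikzpicture}[web]
\draw (-.8,2) node[above]{$k$} -- (0,1) -- (.8,2) node[above]{$l$};
\draw (0,1) -- (0,0) node[below]{$k{+}l$};
\end{tikzpicture}
\]
with $k,l\in\Z_{>0}$, and which is taken up to planar isotopy fixing the
boundary. The last two pieces are the \textit{merge} and the \textit{split}.
Linear combinations of symmetric webs are the morphisms of a $\K$-linear
monoidal category. Its objects are the finite sequences $\vec k$ of positive
integers, and its unit is the empty sequence $\varnothing$.
\end{definition}

\begin{remark}\label{rem-isotopy}
We use the standard algebraic description of planar isotopy, as is done
in~\cite{rt} (compare Section~4.2 of~\cite{sel}). Besides the axioms of a
monoidal category, it consists of the \textit{zigzag relations}
\begin{equation}\label{eq-zigzag}
(\id_k\otimes\wcap_k)(\wcup_k\otimes\id_k)=\id_k
=(\wcap_k\otimes\id_k)(\id_k\otimes\wcup_k)
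\end{equation}
and the \textit{vertex slides}
\begin{equation}\label{eq-slide}
\begin{aligned}
\wcap_{k+l}\,(m_{k,l}\otimes\id_{k+l})
 &=\wcap_{k,l}\,(\id_k\otimes\id_l\otimes s_{l,k}),\\
\wcap_{k+l}\,(\id_{k+l}\otimes m_{l,k})
 &=\wcap_{k,l}\,(s_{k,l}\otimes\id_l\otimes\id_k),
\end{aligned}
\end{equation}
where $\wcap_{k,l}=\wcap_k(\id_k\otimes\wcap_l\otimes\id_k)$. The slides along
cups follow from~\eqref{eq-slide} by bending all legs upwards and
using~\eqref{eq-zigzag}.
\end{remark}

Write $\one_{(k,l)}=\id_k\otimes\id_l$, where $k,l\geq0$. The \textit{ladders}
are the webs
\begin{align*}
F^{(j)}\one_{(k,l)}&=(\id_{k-j}\otimes m_{j,l})(s_{k-j,j}\otimes\id_l)
 \colon(k,l)\to(k-j,l+j),\\
E^{(j)}\one_{(k,l)}&=(m_{k,j}\otimes\id_{l-j})(\id_k\otimes s_{j,l-j})
 \colon(k,l)\to(k+j,l-j),
\end{align*}
and we abbreviate $E=E^{(1)}$ and $F=F^{(1)}$.

\begin{definition}(\textbf{The symmetric spider})
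The category $\SymSp$ is the quotient of the category of symmetric webs by the
following local relations.
\begin{itemize}
\item \textit{Associativity}:
\begin{equation}\label{eq-assoc}
\begin{aligned}
m_{h+k,l}(m_{h,k}\otimes\id_l)&=m_{h,k+l}(\id_h\otimes m_{k,l}),\\
(s_{h,k}\otimes\id_l)s_{h+k,l}&=(\id_h\otimes s_{k,l})s_{h,k+l}.
\end{aligned}
\end{equation}
\item \textit{Digon removal}:
\begin{equation}\label{eq-digon}
m_{k,l}\,s_{k,l}=\qbin{k+l}{k}\id_{k+l}.
\end{equation}
\item \textit{Square removal}, together with its mirror image for $E$:
\begin{equation}\label{eq-square}
F^{(a)}F^{(b)}\one_{(k,l)}=\qbin{a+b}{a}F^{(a+b)}\one_{(k,l)}.
\end{equation}
\item The \textit{square switch}:
\begin{equation}\label{eq-switch}
E^{(a)}F^{(b)}\one_{(k,l)}
=\sum_{j\geq0}\qbin{k-l+a-b}{j}F^{(b-j)}E^{(a-j)}\one_{(k,l)}.
\end{equation}
\item \textit{Circle removal} and the \textit{dumbbell relation}:
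\begin{equation}\label{eq-dumb}
\wcap_1\,\wcup_1=-[2]\,\id_{\varnothing},\qquad
s_{1,1}\,m_{1,1}=[2]\,\one_{(1,1)}+\wcup_1\,\wcap_1.
\end{equation}
\end{itemize}
\end{definition}

For $a=b=1$ the square switch reads
\begin{equation}\label{eq-thin}
EF\one_{(k,l)}=FE\one_{(k,l)}+[k-l]\one_{(k,l)}.
\end{equation}

\subsection{Main result}

Let $\Repp$ be the category of finite-dimensional $\Uq$-modules of type~$1$.
The \textit{additive closure} of a linear category has formal finite direct sums
as objects and matrices as morphisms. We give a new proof of the following
result, which is Theorem~1.10 of~\cite{rt}.

\begin{theorem}\label{thm-main}
There is a monoidal functor $\Gamma\colon\SymSp\to\Repp$, taking $(k)$ to the
$k$-th quantum symmetric power of the vector representation, which induces a
monoidal equivalence between the additive closure of $\SymSp$ and $\Repp$.
\end{theorem}

We prove this in Section~\ref{sec-proofs}. The braided refinement, Theorem~3.1
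of~\cite{rt}, is proved in Section~\ref{sec-braiding}.

There are two simplifications. The main one is in the construction of $\Gamma$.
We realize the symmetric powers as the homogeneous pieces $V_k$ of the quantum
plane in two variables $x,y$, and send merges to multiplication. The module
$V_k\otimes V_l$ is generated by $x^k\otimes y^l$, and ladders are easy to
evaluate on this vector. One such evaluation gives~\eqref{eq-thin}, and so
replaces Howe duality. Another gives the crossing formula, and so replaces the
braid group action. The second simplification is that we remove thick edges from
a web one at a time, for which no projectors or recursions are needed. Fullness
and faithfulness then follow together from a count of crossingless matchings.

The individual tools have all appeared before. Exploding a thick strand into
thin ones, and the instance~\eqref{eq-lower} of the square switch, are taken
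from~\cite{rt}, where they lead to the Jones--Wenzl recursion. Induction on the
largest label was used by Wu to evaluate closed exterior webs, see Section~14
of~\cite{wu}. That a highest weight vector tensored with a lowest weight vector
is cyclic is well known, see Section~23.3 of~\cite{lu}, and it is a standard way
to characterize the $R$-matrix. Our splits are the components of the braided
coproduct of the quantum plane, see Chapter~10 of~\cite{maj}; explicit
intertwiners for symmetric webs also appear in~\cite{rw}. Finally, the count of
matchings is classical, see Section~2 of~\cite{kup}, and so is the leading term
argument for their independence, which has higher rank versions in~\cite{kk}
and~\cite{el}. A recent account of the Temperley--Lieb and exterior cases
is~\cite{tub2}.

\section{The proofs}\label{sec-proofs}

\subsection{The quantum plane}

The Hopf algebra $\Uq$ has generators $e,f,t^{\pm1}$, relations
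\[
te=q^2et,\qquad tf=q^{-2}ft,\qquad ef-fe=\frac{t-t^{-1}}{q-q^{-1}},
\]
and coproduct
\[
\Delta(e)=e\otimes t+1\otimes e,\qquad
\Delta(f)=f\otimes1+t^{-1}\otimes f,\qquad \Delta(t)=t\otimes t.
\]
A vector has \textit{weight} $n\in\Z$ if $t$ acts on it by $q^n$, and a module
has \textit{type $1$} if it is spanned by weight vectors. The vector
representation has a basis $x,y$ of weights $1,-1$, with $fx=y$, $ey=x$ and
$ex=fy=0$. The tensor
\[
\omega=x\otimes y-q^{-1}y\otimes x
\]
is invariant. Hence $\Uq$ acts on the quotient of the tensor algebra by
$\omega$, which is the \textit{quantum plane} $\K\langle x,y\rangle/(yx-qxy)$,
and multiplication in the quantum plane is an intertwiner. On the monomial basis
the action is
\[
e(x^ay^b)=[b]\,x^{a+1}y^{b-1},\quad f(x^ay^b)=[a]\,x^{a-1}y^{b+1},\quad
t(x^ay^b)=q^{a-b}x^ay^b.
\]
The piece $V_k$ of degree $k$ is the $k$-th quantum symmetric power, and
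$V_0=\K$.

The proof of Theorem~\ref{thm-main} uses three textbook facts. For (A) and (B)
see Chapter~2 of~\cite{ja} and Chapter~VII of~\cite{kas}; (B) follows from (A)
by comparing weights. For (C) see 23.1.3 in~\cite{lu}.
\begin{enumerate}
\item[(A)] The $V_k$ are simple and pairwise non-isomorphic, their endomorphisms
are scalars, and every object of $\Repp$ is a direct sum of copies of them.
\item[(B)] $V_k\otimes V_l\cong V_{k+l}\oplus V_{k+l-2}\oplus\dots\oplus V_{|k-l|}$.
\item[(C)] Put $e^{(a)}=e^a/[a]!$ and $f^{(a)}=f^a/[a]!$. If $v$ is a vector of
weight $n$ in a module, then
$e^{(a)}f^{(b)}v=\sum_{j=0}^{\min(a,b)}\qbin{n+a-b}{j}f^{(b-j)}e^{(a-j)}v$.
\end{enumerate}

\begin{lemma}\label{lem-cyclic}
The module $V_k\otimes V_l$ is generated by $x^k\otimes y^l$.
\end{lemma}

\begin{proof}
Let $W$ be the submodule generated by this vector. Since
$e(x^k\otimes v)=x^k\otimes ev$, we have $x^k\otimes V_l\subset W$. If $u$ is a
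weight vector with $u\otimes V_l\subset W$, then
$fu\otimes v=f(u\otimes v)-t^{-1}u\otimes fv$ lies in $W$ for all $v\in V_l$.
So $f^ix^k\otimes V_l\subset W$ for all $i$, and the $f^ix^k$ span $V_k$.
\end{proof}

\begin{definition}(\textbf{The basic intertwiners})\label{defn-maps}
Let $k,l\geq0$.
\begin{itemize}
\item $\mm_{k,l}\colon V_k\otimes V_l\to V_{k+l}$ is multiplication.
\item $\spl_{k,l}\colon V_{k+l}\to V_k\otimes V_l$ is the inclusion given
by~(B), scaled so that $\mm_{k,l}\spl_{k,l}=\qbin{k+l}{k}\id$. This is possible
because, for weight reasons, the inclusion takes $x^{k+l}$ and $y^{k+l}$ to
non-zero multiples of $x^k\otimes x^l$ and $y^k\otimes y^l$. Thus
\begin{equation}\label{eq-extreme}
\spl_{k,l}(x^{k+l})=\qbin{k+l}{k}x^k\otimes x^l,\qquad
\spl_{k,l}(y^{k+l})=\qbin{k+l}{k}y^k\otimes y^l.
\end{equation}
\item $\rcap_k\colon V_k\otimes V_k\to\K$ and
$\rcup_k\colon\K\to V_k\otimes V_k$ are the evaluation $V_k^*\otimes V_k\to\K$
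and the coevaluation $\K\to V_k\otimes V_k^*$, transported along an isomorphism
$V_k^*\cong V_k$ given by~(A). So $\rcap_k$ is non-degenerate, and
$\rcup_k(1)=\sum_iu_i\otimes u^i$ for any bases with
$\rcap_k(u^i\otimes u_j)=\delta_{ij}$. As $\rcap_k$ only pairs opposite weights,
we can scale the isomorphism so that
\begin{equation}\label{eq-cap}
\rcap_k(y^k\otimes x^k)=[k]!.
\end{equation}
\end{itemize}
\end{definition}

\begin{example}\label{ex-values}
We record the only other values needed in this section. Applying $f$ to the
first equation in~\eqref{eq-extreme} with $l=1$, and $e$ to the second with
$k=1$, gives
\begin{equation}\label{eq-next}
\begin{aligned}
\spl_{k,1}(x^ky)&=f(x^k\otimes x)=q^{-k}x^k\otimes y+[k]\,x^{k-1}y\otimes x,\\
\spl_{1,l}(xy^l)&=e(y\otimes y^l)=q^{-l}x\otimes y^l+[l]\,y\otimes xy^{l-1}.
\end{aligned}
\end{equation}
Moreover, $\rcap_1$ kills $f(x\otimes x)=y\otimes x+q^{-1}x\otimes y$. Hence
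$\rcap_1(x\otimes y)=-q$, and therefore $\rcup_1(1)=\omega$.
\end{example}

\subsection{Removing the thickest edge}

This subsection takes place in $\SymSp$. Write $1^r$ for the sequence of $r$
ones. A \textit{matching} is a web $\varnothing\to1^r$ without vertices or
circles.

\begin{lemma}\label{lem-thin}
The matchings span $\Hom_{\SymSp}(\varnothing,1^r)$.
\end{lemma}

\begin{proof}
Consider a web $\varnothing\to1^r$. If no label exceeds $1$, then there are no
vertices, and circle removal turns the web into a multiple of a matching.
Otherwise let $n\geq2$ be the largest label. By induction, it suffices to write
the web as a combination of webs with labels at most $n$ and with fewer edges
labeled $n$, where circles count as edges.

Choose an edge labeled $n$. It does not meet the boundary. If it is a circle,
insert a digon using~\eqref{eq-digon}; this does not change the number of edges
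labeled $n$. Now the edge has a vertex at each end. By maximality, the other two
labels at each of these vertices sum to $n$. So, after an isotopy, a
neighborhood of the edge is $s_{a,b}\,m_{c,d}$ with $a,b,c,d>0$ and $a+b=c+d=n$.
By~\eqref{eq-assoc} and~\eqref{eq-digon},
\[
[d]\,m_{c,d}=m_{n-1,1}\,E^{(d-1)}\one_{(c,d)}\qquad\text{and}\qquad
[b]\,s_{a,b}=F^{(b-1)}s_{n-1,1},
\]
and all labels in these two ladders are less than $n$. It remains to express
$s_{n-1,1}\,m_{n-1,1}$ by webs whose labels are less than $n$. For $n=2$ the
dumbbell relation does this. For $n\geq3$, relation~\eqref{eq-thin} gives
\begin{equation}\label{eq-lower}
s_{n-1,1}\,m_{n-1,1}=FE\one_{(n-1,1)}=EF\one_{(n-1,1)}-[n-2]\one_{(n-1,1)},
\end{equation}
and the labels in the last expression are $1$, $2$, $n-2$ and $n-1$.
\end{proof}

\subsection{From webs to \texorpdfstring{$\Repp$}{sl2-fdMod}}

\begin{lemma}\label{lem-functor}
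There is a $\K$-linear monoidal functor $\Gamma\colon\SymSp\to\Repp$ which takes
$(k_1,\dots,k_p)$ to $V_{k_1}\otimes\dots\otimes V_{k_p}$, and takes $\wcap_k$,
$\wcup_k$, $m_{k,l}$, $s_{k,l}$ to $\rcap_k$, $\rcup_k$, $\mm_{k,l}$,
$\spl_{k,l}$.
\end{lemma}

\begin{proof}
The maps $\mm_{k,l}$ and $\spl_{k,l}$ are identities if $k$ or $l$ is $0$, so the
assignment is compatible with erasing edges labeled $0$. We check the relations,
writing $\EE^{(j)}$ and $\FF^{(j)}$ for the images of the ladders.

\medskip\noindent\underline{Isotopy.}
The zigzag relations~\eqref{eq-zigzag} hold by the definition of $\rcup_k$.
By~(B), the invariant functionals on $V_k\otimes V_l\otimes V_{k+l}$ form a
one-dimensional space, and so do those on $V_{k+l}\otimes V_l\otimes V_k$.
Evaluate the first relation in~\eqref{eq-slide} on
$y^k\otimes y^l\otimes x^{k+l}$, and the second on
$y^{k+l}\otimes x^l\otimes x^k$. By~\eqref{eq-extreme} and~\eqref{eq-cap}, in
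both cases the left side gives $[k+l]!$ and the right side gives
$\qbin{k+l}{k}[k]!\,[l]!$. These are equal and non-zero, so both relations hold.

\medskip\noindent\underline{Associativity, digons and squares.}
Multiplication is associative. Both sides of the second relation
in~\eqref{eq-assoc} take the generator $x^{h+k+l}$ of $V_{h+k+l}$ to
\[
\frac{[h+k+l]!}{[h]!\,[k]!\,[l]!}\,x^h\otimes x^k\otimes x^l.
\]
Digon removal is the normalization of $\spl_{k,l}$. Square removal follows from
it, because associativity gives
\[
\FF^{(a)}\FF^{(b)}=(\id\otimes\mm_{a+b,l})
(\id\otimes\mm_{a,b}\spl_{a,b}\otimes\id)(\spl_{k-a-b,a+b}\otimes\id)
\]
on $V_k\otimes V_l$, and likewise for the mirror image.

\medskip\noindent\underline{Circle and dumbbell.}
By Example~\ref{ex-values} we have $\rcap_1(\omega)=-q-q^{-1}$ and
\[
\spl_{1,1}\mm_{1,1}(x\otimes y)=q^{-1}x\otimes y+y\otimes x
=[2]\,x\otimes y-q\,\omega=([2]\,\id+\rcup_1\rcap_1)(x\otimes y).
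\]
By Lemma~\ref{lem-cyclic}, this proves~\eqref{eq-dumb}.

\medskip\noindent\underline{Square switch.}
Let $v=x^k\otimes y^l$. By~\eqref{eq-extreme} we have
$\FF v=[k]\,x^{k-1}\otimes xy^l$ and $\EE v=[l]\,x^ky\otimes y^{l-1}$, where
terms with a factor $[0]$ are omitted. Then~\eqref{eq-next} gives
\begin{align*}
\EE\FF v&=q^{-l}[k]\,v+[k][l]\,x^{k-1}y\otimes xy^{l-1},\\
\FF\EE v&=q^{-k}[l]\,v+[k][l]\,x^{k-1}y\otimes xy^{l-1}.
\end{align*}
The difference is $(q^{-l}[k]-q^{-k}[l])\,v=[k-l]\,v$. By
Lemma~\ref{lem-cyclic}, this proves~\eqref{eq-thin} for all $k,l\geq0$.

Consequently, letting $e$ and $f$ act by $\EE$ and $\FF$ defines a second
$\Uq$-module structure on $\bigoplus_{k,l\geq0}V_k\otimes V_l$, in which
$V_k\otimes V_l$ has weight $k-l$. By square removal,
$\EE^{(a)}=\EE^a/[a]!$ and $\FF^{(b)}=\FF^b/[b]!$. So~\eqref{eq-switch} is the
identity~(C).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-main})]
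Extend $\Gamma$ to the additive closure. A monoidal functor which is an
equivalence is a monoidal equivalence, so there are two things to check.

\medskip\noindent\underline{Essential surjectivity.} This is~(A).

\medskip\noindent\underline{Full faithfulness.}
We must show that $\Gamma$ is bijective on each $\Hom(\vec k,\vec l)$.

First consider $\Hom(\varnothing,1^r)$. Given a matching $D$, write $x$ at the
left end and $y$ at the right end of each arc, and call the resulting word
$w(D)$. This is the usual bijection between matchings and balanced bracket words
of length $r$. The tensor $\Gamma(D)(1)$ has a copy of
$\omega=x\otimes y-q^{-1}y\otimes x$ at the two ends of each arc. Expand it in
the basis of words in $x$ and $y$. Then $w(D)$ has coefficient $1$, and any other
word that occurs first differs from $w(D)$ at the left end of an arc, where it
has a $y$. So $w(D)$ is the lexicographically first word of $\Gamma(D)(1)$, and
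the $\Gamma(D)$ are linearly independent. By~(B), the dimension of
$\Hom(\K,V_1^{\otimes r})$ is the number of walks from $0$ to $0$ in
$\Z_{\geq0}$ with $r$ steps $\pm1$, which is again the number of balanced bracket
words. Thus $\Gamma$ takes the spanning family of Lemma~\ref{lem-thin} to a
basis, and so it is bijective on $\Hom(\varnothing,1^r)$.

Next consider $\Hom(\varnothing,\vec k)$, and let $r$ be the sum of the entries
of $\vec k$. Let $\iota\colon\vec k\to1^r$ be a composite of splits.
By~\eqref{eq-digon}, a multiple $\pi$ of the corresponding composite of merges
satisfies $\pi\iota=\id$. If $\Gamma(u)=0$, then $\iota u=0$ by the first case,
and so $u=\pi\iota u=0$. If $\varphi\colon\K\to\Gamma(\vec k)$ is an
intertwiner, then $\Gamma(\iota)\varphi=\Gamma(u')$ for some $u'$ by the first
case, and so $\varphi=\Gamma(\pi u')$.

Finally, bending the bottom legs upwards with nested cups identifies
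$\Hom(\vec k,\vec l)$ with
$\Hom(\varnothing,\vec l\otimes\vec k^{\,\mathrm{rev}})$, where
$\vec k^{\,\mathrm{rev}}$ is the reversed sequence. This uses only the zigzag
relations, so it works in both categories, and it commutes with $\Gamma$. The
general case follows.
\end{proof}

\begin{remark}
The second module structure in the proof of Lemma~\ref{lem-functor} is the rank
one case of the commuting action in Howe duality. We used only its defining
relation, which we verified directly. The double centralizer theorem, flatness
and the algebras $\mathbf{U}_q(\mathfrak{gl}_m)$ play no part.
\end{remark}

\section{The braiding via a cyclic vector}\label{sec-braiding}

\subsection{Crossings and the \texorpdfstring{$R$}{R}-matrix}

Assume now that $\K$ contains a square root $q^{1/2}$, as
$\K=\mathbb{C}(q^{1/2})$ does. The category $\Repp$ has the standard braiding
$c=\mathrm{flip}\circ R$, where
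\[
R=q^{h\otimes h/2}\sum_{n\geq0}q^{n(n-1)/2}\frac{(q-q^{-1})^n}{[n]!}\,
e^n\otimes f^n
\]
and $q^{h\otimes h/2}$ multiplies a tensor of vectors of weights $\mu$ and $\nu$
by $q^{\mu\nu/2}$. See Section~6.4 of~\cite{cp}, or Chapter~3 of~\cite{ja} for
another convention. Since $ex^k=0$, we have
\begin{equation}\label{eq-R}
c_{V_k,V_l}(x^k\otimes y^l)=q^{-kl/2}\,y^l\otimes x^k.
\end{equation}
The \textit{crossings} of~\cite{rt} are the morphisms
\[
\beta_{k,l}=(-1)^kq^{-k-kl/2}\sum_{j=\max(0,k-l)}^{k}(-q)^j
E^{(j-k+l)}F^{(j)}\one_{(k,l)}\colon(k,l)\to(l,k).
\]
Crossing each strand of $\vec k$ over each strand of $\vec l$ with these gives
$\beta_{\vec k,\vec l}\colon\vec k\otimes\vec l\to\vec l\otimes\vec k$.

\begin{theorem}\label{thm-braided}
The $\beta_{\vec k,\vec l}$ form a braiding on $\SymSp$, and the equivalence of
Theorem~\ref{thm-main} is braided.
\end{theorem}

\subsection{Evaluating a crossing}

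We need the value of a split on an arbitrary monomial. We use the quantum
binomial theorem in the two forms
\begin{equation}\label{eq-binom}
\begin{gathered}
(X+Y)^b=\sum_{j=0}^bq^{j(b-j)}\qbin{b}{j}X^jY^{b-j}\quad\text{if }YX=q^2XY,\\
\sum_{i=0}^r(-1)^iq^{i(1-r)}\qbin{r}{i}=0\quad\text{if }r>0,
\end{gathered}
\end{equation}
see Section~1.3 of~\cite{lu}.

\begin{lemma}\label{lem-split}
If $a+b=k+l$, then
\[
\spl_{k,l}(x^ay^b)=\sum_{i+j=k}q^{-i(b-j)}\qbin{a}{i}\qbin{b}{j}\,
x^iy^j\otimes x^{a-i}y^{b-j},
\]
where $0\leq i\leq a$ and $0\leq j\leq b$.
\end{lemma}

\begin{proof}
Apply $f^{(b)}$ to the first equation in~\eqref{eq-extreme}, and expand
by~\eqref{eq-binom} with $X=f\otimes1$ and $Y=t^{-1}\otimes f$. Since
$f^{(j)}x^n=\qbin{n}{j}x^{n-j}y^j$, the result is
\[
\qbin{k+l}{b}\spl_{k,l}(x^ay^b)=\qbin{k+l}{k}\sum_{i+j=k}q^{-i(b-j)}
\qbin{k}{j}\qbin{l}{b-j}\,x^iy^j\otimes x^{a-i}y^{b-j}.
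\]
The claim follows, because $\qbin{k+l}{k}\qbin{k}{j}\qbin{l}{b-j}$ and
$\qbin{k+l}{b}\qbin{a}{i}\qbin{b}{j}$ are both equal to
$[k+l]!/([i]!\,[j]!\,[a-i]!\,[b-j]!)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-braided})]
Let $v=x^k\otimes y^l$. By~\eqref{eq-extreme},
$\FF^{(j)}v=\qbin{k}{j}x^{k-j}\otimes x^jy^l$. Apply Lemma~\ref{lem-split} to
$\spl_{j-k+l,k}(x^jy^l)$, and let $r$ be the exponent of $y$ in the right tensor
factor. This gives
\[
\EE^{(j-k+l)}\FF^{(j)}v=\sum_{r-i=k-j}q^{-ir}\qbin{k}{j}\qbin{j}{i}\qbin{l}{r}\,
x^ry^{l-r}\otimes x^{k-r}y^r,
\]
where $0\leq i\leq r\leq\min(k,l)$. Each such pair $(i,r)$ occurs for exactly one
$j$ in the definition of $\beta_{k,l}$, namely $j=k-r+i$, and then
$\qbin{k}{j}\qbin{j}{i}=\qbin{k}{r}\qbin{r}{i}$. Summing over $j$, we find
\[
\Gamma(\beta_{k,l})v=q^{-kl/2}\sum_{r=0}^{\min(k,l)}(-q)^{-r}
\qbin{k}{r}\qbin{l}{r}
\Bigg(\sum_{i=0}^r(-1)^iq^{i(1-r)}\qbin{r}{i}\Bigg)
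x^ry^{l-r}\otimes x^{k-r}y^r.
\]
By~\eqref{eq-binom} only the term $r=0$ survives, so
$\Gamma(\beta_{k,l})v=q^{-kl/2}y^l\otimes x^k$. Now~\eqref{eq-R} and
Lemma~\ref{lem-cyclic} show that $\Gamma(\beta_{k,l})=c_{V_k,V_l}$.

The hexagon axioms for $c$ then give
$\Gamma(\beta_{\vec k,\vec l})=c_{\Gamma(\vec k),\Gamma(\vec l)}$ for all
$\vec k$ and $\vec l$. Since $\Gamma$ is monoidal and fully faithful, the
$\beta_{\vec k,\vec l}$ inherit invertibility, naturality and the hexagon axioms
from $c$. So they form a braiding, which extends to the additive closure and is
preserved by $\Gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bz} A.~Berenstein and S.~Zwicknagl, Braided symmetric and exterior
algebras, Trans. Amer. Math. Soc. 360 (2008), 3429--3472, arXiv:math/0504155.
\bibitem{br} J.~Brundan, The $q$-Schur category and polynomial tilting modules
for quantum $GL_n$, arXiv:2407.07228.
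\bibitem{ckm} S.~Cautis, J.~Kamnitzer and S.~Morrison, Webs and quantum skew
Howe duality, Math. Ann. 360 (2014), 351--390, arXiv:1210.6437.
\bibitem{cp} V.~Chari and A.~Pressley, {\em A guide to quantum groups},
Cambridge University Press (1994).
\bibitem{el} B.~Elias, Light ladders and clasp conjectures, arXiv:1510.06840.
\bibitem{ja} J.C.~Jantzen, {\em Lectures on quantum groups}, Graduate Studies in
Mathematics 6, American Mathematical Society (1996).
\bibitem{kas} C.~Kassel, {\em Quantum groups}, Graduate Texts in Mathematics
155, Springer (1995).
\bibitem{kk} M.~Khovanov and G.~Kuperberg, Web bases for $\mathfrak{sl}(3)$ are
not dual canonical, Pacific J. Math. 188 (1999), 129--153.
\bibitem{kup} G.~Kuperberg, Spiders for rank $2$ Lie algebras, Comm. Math. Phys.
180 (1996), 109--151, arXiv:q-alg/9712003.
\bibitem{lt} G.~Latifi and D.~Tubbenhauer, Minimal presentations of
$\mathfrak{gl}_n$-web categories, arXiv:2112.12688.
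\bibitem{lu} G.~Lusztig, {\em Introduction to quantum groups}, Progress in
Mathematics 110, Birkh\"auser (1993).
\bibitem{maj} S.~Majid, {\em Foundations of quantum group theory}, Cambridge
University Press (1995).
\bibitem{rw} L.-H.~Robert and E.~Wagner, Symmetric Khovanov--Rozansky link
homologies, J. \'Ec. polytech. Math. 7 (2020), 573--651.
\bibitem{rt} D.E.V.~Rose and D.~Tubbenhauer, Symmetric webs, Jones--Wenzl
recursions and $q$-Howe duality, Int. Math. Res. Not. 2016, no.~17, 5249--5290,
arXiv:1501.00915.
\bibitem{rtw} G.~Rumer, E.~Teller and H.~Weyl, Eine f\"ur die Valenztheorie
geeignete Basis der bin\"aren Vektorinvarianten, Nachr. Ges. Wiss. G\"ottingen,
Math.-Phys. Kl. (1932), 498--504.
\bibitem{sel} P.~Selinger, A survey of graphical languages for monoidal
categories, in {\em New structures for physics}, Lecture Notes in Physics 813,
Springer (2011), 289--355.
\bibitem{tub1} D.~Tubbenhauer, Quantum topology without topology,
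arXiv:2506.18918.
\bibitem{tub2} D.~Tubbenhauer, Webs and tilting modules, arXiv:2612.45683.
\bibitem{tvw} D.~Tubbenhauer, P.~Vaz and P.~Wedrich, Super $q$-Howe duality and
web categories, Algebr. Geom. Topol. 17 (2017), 3703--3749, arXiv:1504.05069.
\bibitem{wu} H.~Wu, A colored $\mathfrak{sl}(N)$ homology for links in $S^3$,
Dissertationes Math. 499 (2014).
\end{thebibliography}

\end{document}
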